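# The price of complementary duality over $\mathbb F_2$, $\mathbb F_3$ and $\mathbb F_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlet, Mesnager, Tang and Qi showed that every linear code is equivalent to an LCD code, outside three cases: binary, ternary and Hermitian quaternary codes. We determine the cost of the LCD condition in these three cases, to first order in the dimension $k$, for almost all large lengths. The best LCD code falls short of the best linear code in minimum distance by $(1/4+o(1))k$, $(1/3+o(1))k$ and $(1/4+o(1))k$ respectively. Moreover, every optimal linear code of such a length has a hull of dimension $k-o(k)$. Both facts follow from a strengthening of the Griesmer bound by a term proportional to the codimension of the hull. We also show that for large distances the worst-case cost in length is exactly $\lceil k/2\rceil$.

## 1. Introduction

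A linear code $C$ is *LCD* if its *hull* $C\cap C^\perp$ is zero. Carlet, Mesnager, Tang and Qi [1] (see also Pellikaan [2]) proved that every linear code over $\mathbb F_q$ with $q>3$ is equivalent to a Euclidean LCD code. They proved the Hermitian analogue for square $q>4$. They left open the three remaining cases, which include the binary codes used against side-channel attacks.

Throughout, $q\in\{2,3,4\}$ and $\langle x,y\rangle=\sum x_i\bar y_i$, where $\bar a=a$ for $q=2,3$ and $\bar a=a^2$ for $q=4$. For a code of dimension $k$ put
$$r(C)=k-\dim(C\cap C^\perp).$$
Let $n_{\rm lin}(k,d)$ and $n_{\rm LCD}(k,d)$ be the least lengths of a linear code and of an LCD code with dimension $k$ and minimum distance at least $d$. Let $d_{\rm lin}(n,k)$ and $d_{\rm LCD}(n,k)$ be the corresponding largest distances. The Griesmer bound states that
$$n_{\rm lin}(k,d)\ge g(k,d):=\sum_{i=0}^{k-1}\lceil d/q^i\rceil .$$
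The construction of Solomon and Stiffler [11] gives equality for all large $d$, in particular for $d\ge kq^k$.

### Previous results

* Appending $\dim(C\cap C^\perp)$ coordinates makes any code LCD [1], so $n_{\rm LCD}\le n_{\rm lin}+k$. Appending fewer coordinates never suffices [3].
* The value of $d_{\rm LCD}(n,k)$ is known for all $n$ for binary codes with $k\le5$ [4, 7], and for ternary and quaternary codes with $k\le3$ [4, 5]. Liu and Li [8] determined it for binary codes with $k=6$, apart from ten residue classes of $n$ modulo 63. In these binary cases $d_{\rm lin}-d_{\rm LCD}\le2$.
* For general $k$, Araya, Harada and Saito [6] used Ward's divisibility theorem [12] to show that $n_{\rm LCD}\ge g+1$ under divisibility conditions on $d$.
* Linear programming gives further bounds at short lengths [9, 10].

I know of no earlier proof that the gap between LCD codes and linear codes is unbounded.

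### New results

Put
$$\gamma_2=\gamma_3=\tfrac12,\qquad \gamma_4=\tfrac13 .$$
Consider the base-$q$ digits of $d-1$ in positions $0,\dots,k-2$. Let $z(k,d)$ be the length of the longest run of zeros among them. For most $d$ it is $O(\log k)$.

**Theorem 1 (Griesmer bound with a hull term).** For every $\varepsilon>0$ there is $k_0$ such that every $[n,k]_q$ code $C$ with $k\ge k_0$ and minimum distance at least $d\ge1$ satisfies
$$n\ \ge\ g(k,d)+\gamma_q\,r(C)-z(k,d)-\varepsilon k .$$

Call $d$ *generic* if those digits contain no run of more than $\sqrt k$ equal digits. Call a length $n\ge3kq^k$ generic if $d_{\rm lin}(n,k)$ is generic. For fixed $k$ both properties are periodic, and their densities tend to 1 as $k\to\infty$ (see Section 7).

**Theorem 2 (the typical cost).** The following hold uniformly as $k\to\infty$.

(a) For generic $d\ge kq^k$,
$$n_{\rm LCD}(k,d)=n_{\rm lin}(k,d)+(\gamma_q+o(1))k .$$

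(b) For generic $n\ge3kq^k$,
$$d_{\rm lin}(n,k)-d_{\rm LCD}(n,k)=\begin{cases}(1/4+o(1))k,&q=2,4,\\ (1/3+o(1))k,&q=3.\end{cases}$$
Moreover, every $[n,k,d_{\rm lin}(n,k)]_q$ code has a hull of dimension $k-o(k)$.

**Theorem 3 (the worst-case cost).** Let $k\ge3$. For all $d\ge kq^k$,
$$n_{\rm LCD}(k,d)\le n_{\rm lin}(k,d)+\lceil k/2\rceil .$$
Equality holds for every positive multiple $d$ of $q^{k-1}$.

Theorem 2 shows that the constants in Theorem 1 are best possible. Some dependence on the digits of $d$ is also necessary. Indeed, juxtaposing $s$ simplex codes and an identity matrix gives an LCD code that meets the Griesmer bound with $d=sq^{k-1}+1$.

In particular, no general conversion of linear codes into LCD codes can lose only $o(k)$ in length and distance. Our results do not decide whether LCD codes have the same asymptotic rate function as linear codes, because the lengths in Theorem 2 are exponential in $k$.

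### Method

Theorem 3 is elementary, and most of the paper proves Theorem 1. We attach to a code a nonnegative function whose Fourier coefficients are algebraic integers. The rounding in the Griesmer bound accounts for the large values of this function. We show that $r(C)$ forces a further contribution from its small values, so that the two costs add.

Several ideas are borrowed. Descent through hyperplanes is used for MaxLin in [13]. The energy increment comes from arithmetic regularity [14]. Rounding an almost integer-valued function is central to [15]. The potential in Section 6 is of the kind used for linear hashing in [16]. Everything we need from these sources is proved below.

## 2. Constructions, and proof of Theorem 3

View the coordinates of a code as linear forms on $V=\mathbb F_q^k$, and write $\operatorname{wt}(u)$ for the weight of the codeword given by $u\in V$. A *point* is a nonzero form up to scalars. Scaling a coordinate changes neither weights nor inner products, since $a\bar a=1$ for $a\ne0$.

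We use two standard facts. A code whose weights are all divisible by $q^2$ is self-orthogonal. Restricting a bilinear or Hermitian form to a hyperplane lowers its rank by at most 2.

**The Solomon–Stiffler code.** Let $k\ge3$, put $s=\lceil d/q^{k-1}\rceil$, and write $sq^{k-1}-d=\sum_{i\le k-2}b_iq^i$ in base $q$. Start with $s$ copies of every point. For each $i$, delete $b_i$ copies of the points of an $(i+1)$-dimensional space of forms. Such a space contributes $0$ or $q^i$ to each weight.

If $d\ge kq^k$ or $q^{k-1}\mid d$, then $s>\sum b_i$. We then obtain a $[g(k,d),k,\ge d]$ code that still contains every point. It is self-orthogonal if $q^2\mid d$.

**Lemma 4.** Suppose an $[n,k,\ge d]$ code contains every point and has a hull of dimension $h$. Then there are LCD codes with parameters $[n+\lceil h/2\rceil,k,\ge d]$ and $[n-h,k,\ge d-h]$.

*Proof.* The inner product is nondegenerate on any complement $V_1$ of the hull. Let $x_1,\dots,x_h$ be a basis of the forms that vanish on $V_1$. Adding a nondegenerate form in these $h$ variables to the inner product makes it nondegenerate on $V$.

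For the second code, delete the coordinates $x_1,\dots,x_h$. This adds the form with matrix $-I_h$.

For the first code, group the $x_i$ in pairs. For each pair $x,y$, replace one coordinate $x+y$ by the two coordinates $x$ and $y$. No weight decreases, and the added form has matrix $\left(\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right)$. If $h$ is odd, also append $x_h$. ∎

*Proof of Theorem 3.* The upper bounds follow from Lemma 4 applied to the Solomon–Stiffler code. For the lower bound we iterate the shortening argument used for $k=6$ in [8].

We claim that if $d=sq^{k-1}$, then a $[g(k,d)+e,k,\ge d]$ code has a subcode of codimension at most $e$ whose nonzero weights all equal $d$. We induct on $e$, for all $k\ge1$, and may assume that there are no zero coordinates.

If $e=0$, the average nonzero weight is $d$, so the whole code works. If $e\ge1$ and $k=1$, take the zero subcode. Otherwise some point occurs at least $s+1$ times. Its kernel is a code of dimension $k-1$ supported on at most $g(k-1,d)+e-1$ coordinates, and induction applies.

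For $k\ge3$ we have $q^2\mid d$, so the subcode is self-orthogonal. Hence $r(C)\le2e$, and an LCD code has $e\ge\lceil k/2\rceil$. ∎

## 3. Integral functions

Let $p\in\{2,3\}$, $\omega=e^{2\pi i/p}$, $R=\mathbb Z[\omega]$ and $\varpi=1-\omega$. Then $R/\varpi R=\mathbb F_p$, and every nonzero element of $R$ has modulus at least 1. Put
$$c_2=\tfrac12,\qquad c_3=1 .$$

A *flat* is a finite affine space over $\mathbb F_p$. We write $\mathbb E_A$, or just $\mathbb E$, for the uniform mean on a flat $A$, and $\Pr(S)$ for the density of a subset $S$. After choosing an origin we set $\hat F(\chi)=\mathbb E\,F\bar\chi$ for each character $\chi$.

Let $F$ be real and $\chi\ne1$. The means of $F$ on the $p$ level sets of $\chi$ are $\mathbb EF\pm\hat F(\chi)$ if $p=2$, and $\mathbb EF+2\operatorname{Re}(\omega^j\hat F(\chi))$ if $p=3$. Consequently:

**(H)** The least of these means is at most $\mathbb EF-|\hat F(\chi)|$, and their variance is at least $|\hat F(\chi)|^2$.

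Call $F$ *integral* if all its Fourier coefficients lie in $R$. Equivalently, $F$ is an $R$-linear combination of functions $\omega^\ell$ with $\ell$ affine. Integrality is preserved by sums, products and composition with affine maps, including restriction to subflats.

Write an integral function as $F=\sum_\ell a_\ell\omega^\ell$, with $\ell$ ranging over linear forms. Define a symmetric bilinear form over $\mathbb F_p$ by
$$B_F(v,w)=\sum_\ell(a_\ell\bmod\varpi)\,\ell(v)\ell(w),$$
and let $\operatorname{rk}F$ be its rank. Since $\omega^j-1\equiv-j\varpi\pmod{\varpi^2}$, for every $u$ we have
$$F(u+v+w)-F(u+v)-F(u+w)+F(u)\equiv\varpi^2B_F(v,w)\pmod{\varpi^3}.\tag{1}$$
Thus restricting $F$ to a subflat restricts $B_F$. Also, two integral functions that agree outside a set of density less than $1/4$ have the same form, because $u$ can be chosen so that all four points in (1) avoid that set.

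### The function of a code

Let $C$ have dimension $k\ge3$, distance at least $d$, and nonzero coordinate forms $x_1,\dots,x_n$. Let $p$ be the characteristic, and regard $V$ as $\mathbb F_p^m$, where $p^m=q^k$. With $s=\lceil d/q^{k-1}\rceil$, define
$$F_C(u)=q(\operatorname{wt}(u)-d)+sq^k\,\mathbf 1[u=0].$$
Then $F_C\ge0$. It is integral, because
$$F_C=q(n-d)-\sum_{i=1}^n\sum_{\lambda\in\mathbb F_q}\omega^{\operatorname{Tr}(\lambda x_i)}+s\sum_\chi\chi ,$$
where $\operatorname{Tr}$ is the trace to $\mathbb F_p$.

The last term has values in $\varpi^3R$, so by (1) its form is zero. The sum $\sum_\lambda\operatorname{Tr}(\lambda a)\operatorname{Tr}(\lambda b)$ equals $ab$, $-ab$ and $ab^2+a^2b$ for $q=2,3,4$ respectively. So $B_{F_C}$ is the trace of the inner product on $C$, and its radical is the hull. Therefore
$$\mathbb EF_C=(q-1)n-qd+s,\qquad c_p\operatorname{rk}F_C=(q-1)\gamma_q\,r(C).\tag{2}$$

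### Descent

**Lemma 5.** Let $G$ be real and integral on a flat $A$ of dimension $m$, and let $0\le\eta\le1$. There is a probability measure $\nu$ on $A$ such that
$$\mathbb E_\nu G\le\mathbb EG-c_p\operatorname{rk}G+2\eta m$$
and, for every even $N\ge2$,
$$\sum_\chi|\mathbb E_\nu\chi|^N\le\bigl(1+2(1-\eta)^{N-1}\bigr)^m .$$

*Proof.* Put $\rho(G)=\operatorname{rk}G$ if $G$ is invariant under translation by the radical of $B_G$, and $\rho(G)=\operatorname{rk}G+1$ otherwise. Put $\Pi(G)=\mathbb EG-c_p\rho(G)$.

We claim that if $m\ge1$, then $A$ splits into $p$ parallel hyperplanes such that $\rho$ falls by at most 2 on each of them, and $\Pi$ does not increase on at least one of them. This is clear for constant $G$. Otherwise write $G=\sum a_\ell\omega^\ell$.

Suppose first that $G$ is not invariant under the radical. Then some $\ell$ with $a_\ell\ne0$ does not vanish on the radical. On its level sets the rank is unchanged, so $\rho$ falls by at most 1. By (H), the mean falls by at least 1 on one of them.

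Suppose next that $G$ is invariant, and take any $\ell\ne0$ with $a_\ell\ne0$. On its level sets $\rho$ falls by at most 2. By (H) we are done if $p=2$. We are also done if some mean falls by at least 2.

In the remaining case $p=3$. The three changes of the mean are integers, congruent modulo 3, with sum zero and minimum $-1$. So they are $-1,-1,2$. As $\ell$ vanishes on the radical, $\ell=B_G(v,\cdot)$ for some $v$.

* If $\ell(v)\ne0$, the rank falls by only 1 on each level set, and we are done.
* If $\ell(v)=0$, then $v$ lies in the radical of the restricted form. By (1), $G$ cannot be $v$-invariant on two different level sets, since points $u$ and $u+w$ in them have $B_G(v,w)=\ell(w)\ne0$. So on one of the two level sets with lower mean, $\rho\ge(\operatorname{rk}G-2)+1$.

This proves the claim.

Call the hyperplanes $A_j$, for $j\in\mathbb F_p$, and let $A_{j^*}$ be one on which $\Pi$ does not increase. Construct $\nu_j$ on $A_j$ recursively, and set
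$$\nu=\sum_jP_j\nu_j,\qquad P_j=\eta/p+(1-\eta)\mathbf 1[j=j^*].$$
The uniform average of $\Pi(G|_{A_j})$ is at most $\Pi(G)+2$. By induction, $\mathbb E_\nu G\le\Pi(G)+2\eta m$. This gives the first inequality.

For the second, identify $A_j$ with $\{j\}\times\mathbb F_p^{m-1}$. Fix a character $\chi'$ of $\mathbb F_p^{m-1}$ and put $\zeta_j=\mathbb E_{\nu_j}\chi'$. Expanding the power and using the arithmetic–geometric mean inequality gives
$$\sum_{a\in\mathbb F_p}\Bigl|\sum_jP_j\omega^{aj}\zeta_j\Bigr|^N\le p\sum_{j_1-j_2+\dots-j_N=0}P_{j_1}\cdots P_{j_N}\,\frac1N\sum_{i=1}^N|\zeta_{j_i}|^N .$$
We have $|\sum_jP_j\omega^{aj}|=1-\eta$ for $a\ne0$. Hence a signed sum of $N-1$ independent samples from $P$ takes any given value with probability at most $(1+2(1-\eta)^{N-1})/p$. The right side is therefore at most $(1+2(1-\eta)^{N-1})\sum_jP_j|\zeta_j|^N$. Sum over $\chi'$ and apply induction. ∎

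Taking $\eta=0$ and $G=F_C$ already gives an explicit Plotkin-type bound, for all $k\ge3$:
$$n\ge\frac{qd-\lceil d/q^{k-1}\rceil}{q-1}+\gamma_q\,r(C).$$
For typical $d$, however, $g(k,d)$ exceeds the fraction on the right by about $k/2$, which absorbs the gain. We need the following stronger statement, in which the large values of $F$ are discarded.

**Theorem 6.** Let $0<\varepsilon\le1/100$, and let $m$ be sufficiently large in terms of $\varepsilon$. If $F\ge0$ is integral on $\mathbb F_p^m$ and $\mathbb EF\le4m$, then
$$\mathbb E\,F\,\mathbf 1[F\le p^{\varepsilon m}]\ \ge\ c_p\operatorname{rk}F-17\varepsilon m .$$

## 4. Separating small values from large values

Truncation destroys integrality. We first show that integrality can be restored if $F$ rarely takes values near the threshold. We then show that Fourier uniformity forces such a gap in the values.

For an integer $t\ge1$ and $0<\tau\le p^t/100$, define
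$$\kappa_{t,\tau}(y)=\begin{cases}p^{-t}y^2,&0\le y\le\tau,\\ p^t,&y>\tau.\end{cases}$$
We repeatedly use the fact that a uniformly random affine map sends affinely independent points to independent uniform points. Such a map need not be injective, so the dimension of its domain is unrestricted.

**Lemma 7.** Let $F\ge0$ be integral on a flat $A$, with $\mathbb E\,\kappa_{t,\tau}(F)\le1/100$. Put $L=F\,\mathbf 1[F\le\tau]$.

(a) We have $\sum_\chi|\hat L(\chi)|^4\ge0.9\,\mathbb EL^2$.

(b) There is a real integral function $G$, equal to $F$ on $\{F\le\tau\}$, such that $\mathbb EG\le\mathbb EL+1$ and
$$\max|G|\le\sum_\chi|\hat G(\chi)|\le\mathbb EG^2\le4\,\mathbb EL^2 .$$

*Proof.* Put $\delta=1/100$ and $S=\{F>\tau\}$. Then $\Pr(S)\le\delta p^{-t}$ and $\mathbb EL^2\le\delta p^t$. Let $T:\mathbb F_p^t\to A$ be a uniformly random affine map, and let $\mathcal E$ be the event that its image misses $S$. This event has probability at least $1-\delta$. The same holds if we condition on one value $Ty$ lying at a given point outside $S$.

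*Claim.* Let $H$ be real, vanish on $S$, and agree outside $S$ with an integral function. Suppose that $\sigma^2:=\mathbb EH^2\le\delta p^t$ and $\max|H|\le5\delta p^t$. Then $\sum|\hat H|^4\ge0.9\sigma^2$.

On $\mathcal E$ the function $f=H\circ T$ is integral, so
$$\mathbb E_{y,a,b}\,f(y)f(y+a)f(y+b)f(y+a+b)=\sum|\hat f|^4\ge\sum|\hat f|^2=\mathbb E_yf(y)^2 .$$
The left side is nonnegative for every $T$. So its expectation over $T$ is at least $(1-\delta)\sigma^2$.

We bound the same expectation from above, according to the pair $a,b$.

* If $a,b$ are linearly independent, the product has expectation $\sum|\hat H|^4$.
* They are dependent but not both zero with probability at most $4p^{-t}$. If, say, $a\ne0$, the product is at most $\frac12\bigl(f(y)^2f(y+a)^2+f(y+b)^2f(y+a+b)^2\bigr)$, which has expectation $\sigma^4$.
* They are both zero with probability $p^{-2t}$. The expectation is then $\mathbb EH^4\le25\delta^2p^{2t}\sigma^2$.

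Thus $(1-\delta)\sigma^2\le\sum|\hat H|^4+(4\delta+25\delta^2)\sigma^2$, which proves the claim. Taking $H=L$ gives (a).

For (b), fix $\chi$. The random variable $\mathbb E_y(L\bar\chi)(Ty)$ has mean $\hat L(\chi)$ and variance at most $\delta$, and it lies in $R$ on $\mathcal E$. By Chebyshev's inequality, $\hat L(\chi)$ is within $1/5$ of an element of $R$. This element is the unique nearest one; call it $\hat G(\chi)$.

This defines a real integral function $G$ with $\mathbb EG\le\mathbb EL+1$. Since $0\in R$, we have $|\hat G-\hat L|\le|\hat L|$. Hence $\mathbb E(G-L)^2\le\mathbb EL^2$ and $\mathbb EG^2\le4\,\mathbb EL^2$. Integrality gives $\sum|\hat G|\le\sum|\hat G|^2=\mathbb EG^2$. In particular, $\max|G|\le4\delta p^t$.

The function $H=(L-G)\mathbf 1_{A\setminus S}=L-G+G\mathbf 1_S$ satisfies the hypotheses of the claim. Its Fourier coefficients have modulus at most $1/5+4\delta^2<1/2$. So $0.9\,\mathbb EH^2\le\frac14\mathbb EH^2$, which forces $H=0$. Thus $G=F$ outside $S$. ∎

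To measure the mass of $F$ near height $p^t$, put
$$\phi_t(y)=\min\{p^{-t/2}y^{3/2},\ p^{t/2}y^{1/2}\}.$$
Summing two geometric series gives $\sum_{t\in\mathbb Z}\phi_t(y)\le7y$. For $\lambda\ge1$, the definition gives
$$\begin{aligned}p^t\,\mathbf 1[y>\lambda p^t]&\le\lambda^{-1/2}\phi_t(y),\\ p^{-t}y^2\,\mathbf 1[y\le p^t/\lambda]&\le\lambda^{-1/2}\phi_t(y),\\ p^t\,\mathbf 1[y>p^t/\lambda]&\le\lambda^{3/2}\phi_t(y).\end{aligned}\tag{3}$$

**Lemma 8.** For all $K,\delta>0$ there are $\Lambda'\ge\Lambda\ge100$, $\xi>0$ and $t_0$ with the following property. Let $F\ge0$ be integral on a flat $A$, and let $t\ge t_0$ be an integer with $\mathbb E\,\phi_t(F)\le K$. Suppose that all nontrivial Fourier coefficients of $p^t\,\mathbf 1[F>p^t/\Lambda']$ have modulus at most $\xi$. Then
$$\mathbb E\,\kappa_{t,\,p^t/\Lambda}(F)\le3\delta .$$

*Proof.* Choose $\Lambda\ge100$ with $K\Lambda^{-1/2}\le\delta$. By (3), it suffices to show that
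$$W=\{p^t/\Lambda<F\le\Lambda p^t\}$$
has density at most $\delta p^{-t}$. Suppose it does not.

Choose an integer $j$ with $p^j\ge4\Lambda$, and put $\theta=p^{-j}/\Lambda$. Choose $\Lambda'\ge\Lambda$ with $16K/\sqrt{\Lambda'}<\theta^2$. By (3), the set $S=\{F>p^t/\Lambda'\}\supseteq W$ has density $\beta\le K'p^{-t}$, where $K'=K(\Lambda')^{3/2}$.

Let $T:\mathbb F_p^{t+j}\to A$ be a random affine map conditioned on $T0\in W$. Each $Ty$ with $y\ne0$ is still uniform. Put
$$Y=\{y\ne0:Ty\in S\},\qquad w(y)=p^{-t-j}F(Ty).$$
By (3) and Markov's inequality, each of the following holds with probability at least $3/4$:
$$|Y|\le b:=4K'p^j,\qquad\sum_{y\notin Y\cup\{0\}}w(y)^2\le4K/\sqrt{\Lambda'}.\tag{4}$$

We next bound the probability that $0$ lies in the affine span of at most $b$ points of $Y$. A minimal such set consists of affinely independent points $y_1,\dots,y_l$, with $2\le l\le b$, satisfying
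$$\sum a_iy_i=0,\qquad\sum a_i=1,\qquad a_i\in\mathbb F_p^\times .$$
For each $l$ there are at most $p^lp^{(t+j)(l-1)}$ choices of the coefficients and points.

Fix one choice. Before conditioning, the $Ty_i$ are independent and uniform, and $T0=\sum a_iTy_i$. The probability that all these $l+1$ images lie in $S$ is
$$\sum_\chi\widehat{\mathbf 1_S}(\chi)\prod_{i=1}^l\overline{\widehat{\mathbf 1_S}(\chi^{a_i})}\ \le\ \beta^{l+1}+\beta(\xi p^{-t})^{l-1}.$$
Here, for $\chi\ne1$, we bounded $l-1$ factors by the hypothesis, and the other two by Cauchy–Schwarz and Parseval. Divide by $\Pr(W)>\delta p^{-t}$ and sum over all choices. The probability in question is at most
$$\frac{K'}{\delta}\sum_{2\le l\le b}p^{l+j(l-1)}\bigl((K')^lp^{-t}+\xi^{l-1}\bigr).$$
This is less than $1/4$ if $\xi$ is small enough and $t_0$ is large enough.

Hence some $T$ satisfies (4) and has $0$ outside the affine span of $Y$. Choose an affine function $\ell$ that vanishes on $Y$ and has $\ell(0)=1$. The function $H=(1-\omega^\ell)(F\circ T)$ is integral, and
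$$\hat H(\chi)=\varpi\,w(0)+\sum_{y\notin Y\cup\{0\}}(1-\omega^{\ell(y)})\,w(y)\bar\chi(y).$$
By (4), the last sum has mean square less than $\theta^2$ as $\chi$ varies. So it has modulus less than $\theta$ for some $\chi$. On the other hand, $T0\in W$ gives $\theta<|\varpi\,w(0)|\le1/2$. For this $\chi$ we obtain $0<|\hat H(\chi)|<1$, contradicting integrality. ∎

## 5. Proof of Theorem 6

Write $\mu=\mathbb E\,F\,\mathbf 1[F\le p^{\varepsilon m}]$. We pass to a subflat on which the small values of $F$ agree with an integral function $G_1$. We then apply Lemma 5 to $G_1$, and show that the resulting measure almost avoids the set where $G_1\ne F$.

**Step 0: parameters.** Put $\alpha_1=\varepsilon$. Given $\alpha_j$, choose an even $N_j\ge2$ with
$$1+2(1-\varepsilon)^{N_j-1}\le p^{\alpha_j/4},$$
and put $\alpha_{j+1}=\alpha_j/(40N_j)$. Since $\mathbb EF\le4m$, some $j\le\lceil4/\varepsilon\rceil$ satisfies
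$$\mathbb E\,F\,\mathbf 1[p^{\alpha_{j+1}m}<F\le p^{\alpha_jm}]\le\varepsilon m .$$
Write $\alpha=\alpha_j$, $\alpha'=\alpha_{j+1}$ and $N=N_j$. There are boundedly many possibilities for $j$, so all constants below are bounded in terms of $\varepsilon$.

Put $J=\lceil2/\alpha'\rceil+1$. For $1\le i\le J$, choose the integer
$$t_i\in\bigl[\alpha m/2+(i-1)\alpha'm,\ \alpha m/2+i\alpha'm\bigr)$$
to minimize $\mathbb E\,\phi_{t_i}(F)$. Each interval contains at least $\alpha'm/2$ integers, and $\sum_t\mathbb E\,\phi_t(F)\le28m$. So $\Phi=\sum_i\phi_{t_i}(F)$ satisfies $\mathbb E\Phi\le56/\alpha'$.

Take $\Lambda,\Lambda',\xi$ from Lemma 8, with $K=56/(\alpha'\varepsilon)$ and $\delta=\varepsilon/(3000J)$. For large $m$, all the $t_i$ exceed the threshold $t_0$ of that lemma. Define
$$\tau_i=p^{t_i}/\Lambda,\qquad\kappa=\sum_i\kappa_{t_i,\tau_i}(F),\qquad L=F\,\mathbf 1[F\le\tau_1],\qquad L'=L\,\mathbf 1[L>p^{\alpha'm}].$$
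Since $t_1\le\alpha m$, we have $\mathbb EL\le\mu$ and $\mathbb EL'\le\varepsilon m$. Since $t_J\ge2m$, we have $F\le4mp^m\le\tau_J$ everywhere.

**Step 1: creating the gaps.** Put $f_i=p^{t_i}\mathbf 1[F>p^{t_i}/\Lambda']$. Run the following process, starting from $A=\mathbb F_p^m$. Stop if $\mathbb E_A\Phi>K$, or if all nontrivial Fourier coefficients of all the $f_i|_A$ have modulus at most $\xi$. Otherwise choose a nontrivial character at which some $f_i|_A$ has a larger coefficient, and replace $A$ by a uniformly random level set of it.

The mean on $A$ of any fixed function is a martingale. Passing to a hyperplane multiplies the mean of $\Phi$ by at most $p$, so $\mathbb E_A\Phi\le pK$ throughout. By (3), the quantity $\sum_i(\mathbb E_Af_i)^2$ therefore stays below a constant. By (H), each step increases it by at least $\xi^2$ in conditional expectation. So the expected number of steps is bounded by a constant.

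By Markov's inequality, with probability at least $1-2\varepsilon$ the final flat has codimension at most $\varepsilon m$ and satisfies $\mathbb E_A\Phi\le K$. One such flat $A_1$ also satisfies
$$\mathbb E_{A_1}(L+2L')\le\frac{\mu+2\varepsilon m}{1-2\varepsilon}.$$
Lemma 8 applies on $A_1$ for each $i$, and gives $\mathbb E_{A_1}\kappa\le\varepsilon/1000$. Put
$$\Theta=L+2L'+1000m\kappa .$$
Since $\mu\le4m$, we obtain
$$\mathbb E_{A_1}\Theta\le\mu+12\varepsilon m\le5m .$$
On any flat $A$ with $\mathbb E_A\Theta\le5m$ we have $\mathbb E_A\kappa\le1/200$. So Lemma 7 applies there at every pair $(t_i,\tau_i)$.

**Step 2: widening the lowest gap.** Suppose a flat $A$ satisfies $\mathbb E_A\Theta\le5m$ and $\mathbb E_AL^2>p^{2\alpha'm}$. We show that the mean of $\Theta$ falls by at least 2 on some hyperplane of $A$.

Work on $A$, and put $\Sigma_l=\sum_{\chi\ne1}|\hat L(\chi)|^l$. We have $|\hat L|\le\mathbb EL\le5m$. By Lemma 7(a), for large $m$,
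$$\Sigma_4\ge0.9\,\mathbb EL^2-(5m)^4\ge0.81\,\mathbb EL^2\ge0.81\,\Sigma_2 .$$
Since $\Sigma_3^2\le\Sigma_2\Sigma_4$, it follows that $\Sigma_4\ge0.9\,\Sigma_3$. Also $\Sigma_3\ge\Sigma_4/(5m)\ge p^{2\alpha'm}/(7m)$.

Consider the nonnegative function
$$\psi(u)=\Sigma_3^{-1}\,\mathbb E_{v,w}\,L(v)L(w)L(u-v+w).$$
Its Fourier coefficients are $|\hat L|^2\hat L/\Sigma_3$. Hence
$$\sum_{\chi\ne1}|\hat\psi(\chi)|=1,\qquad\mathbb E\,\psi L\ge0.9,\qquad\mathbb E\psi\le875m^4p^{-2\alpha'm}.$$
We have $\Theta\ge3L'\ge3(L-p^{\alpha'm})$. So for large $m$,
$$\sum_{\chi\ne1}\hat\psi(\chi)\overline{\hat\Theta(\chi)}=\mathbb E\,\psi\Theta-\mathbb E\psi\,\mathbb E\Theta\ge2.7-(3p^{\alpha'm}+5m)\,\mathbb E\psi\ge2 .$$
Thus $|\hat\Theta(\chi)|\ge2$ for some $\chi\ne1$, and (H) provides the hyperplane.

Start from $A_1$ and repeat this step as long as possible. We reach a flat $A_2$, of some codimension $a$ in $A_1$, with
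$$\mathbb E_{A_2}\Theta\le\mu+12\varepsilon m-2a,\qquad\mathbb E_{A_2}L^2\le p^{2\alpha'm}.$$

**Step 3: rounding.** From now on we work on $A_2$. Lemma 7(b) gives real integral functions $G_1,\dots,G_J$ such that
$$G_i=F\text{ on }\{F\le\tau_i\},\qquad\sum_\chi|\hat G_i(\chi)|\le\mathbb EG_i^2\le p^{t_i}.$$
For $G_1$ it also gives
$$\max|G_1|\le4p^{2\alpha'm},\qquad\mathbb EG_1\le\mu+12\varepsilon m-2a+1.\tag{5}$$
The set $\{F>\tau_1\}$ has density less than $1/4$ in $A_2$. So $G_1$ and $F|_{A_2}$ have the same form, and
$$\operatorname{rk}G_1\ge\operatorname{rk}F-2(a+\varepsilon m).\tag{6}$$

**Step 4: descent.** Apply Lemma 5 to $G_1$ with $\eta=\varepsilon$. By the choice of $N$, the resulting measure satisfies $\sum_\chi|\mathbb E_\nu\chi|^N\le p^{\alpha m/4}$.

The Fourier coefficients of $G_i^2$ have modulus at most $p^{t_i}$, and their moduli sum to at most $p^{2t_i}$. Hölder's inequality gives
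$$\mathbb E_\nu G_i^2\le\sum_\chi|\widehat{G_i^2}(\chi)|\,|\mathbb E_\nu\chi|\le(p^{2t_i})^{1-1/N}\bigl(p^{t_i+\alpha m/4}\bigr)^{1/N}\le p^{2t_i-10\alpha'm}.$$
The last step uses $t_i\ge\alpha m/2$ and $\alpha=40N\alpha'$.

On $\{\tau_{i-1}<F\le\tau_i\}$ we have $G_i=F>\tau_{i-1}$. As $t_i-t_{i-1}\le2\alpha'm$, Markov's inequality yields
$$\nu(\tau_{i-1}<F\le\tau_i)\le\Lambda^2p^{-6\alpha'm}\qquad(2\le i\le J).$$
Therefore $\nu(F>\tau_1)\le J\Lambda^2p^{-6\alpha'm}$. Outside this set $G_1=F\ge0$. So the first bound in (5) gives $\mathbb E_\nu G_1\ge-1$ for large $m$.

Lemma 5 and the second bound in (5) now give
$$c_p\operatorname{rk}G_1\le\mu+14\varepsilon m-2a+2 .$$
Together with (6) and $c_p\le1$, this shows that $c_p\operatorname{rk}F\le\mu+16\varepsilon m+2\le\mu+17\varepsilon m$. ∎

## 6. Proof of Theorem 1

Fix $0<\varepsilon\le1/100$ and let $k$ be large. It suffices to prove the theorem with an error $O(\varepsilon k)$, where the implied constant is absolute.

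Delete any zero coordinates. We may assume $n\le g(k,d)+k$, since otherwise there is nothing to prove. Put $F=F_C$. By (2) and the inequality $g(k,d)\le\sum_{i<k}d/q^i+k-1$,
$$\mathbb EF\le2(q-1)k\le\min\{4m,6k\}.$$
Put $M=q^{\varepsilon k}$, $L=F\,\mathbf 1[F\le M]$ and $\mu=\mathbb EL$. Theorem 6 and (2) give
$$\mu\ge(q-1)\gamma_q\,r(C)-34\varepsilon k.\tag{7}$$

**A subcode all of whose cosets are heavy.** Put $t=\lceil5\varepsilon k\rceil$. We construct an $\mathbb F_q$-subspace $U$ of dimension $t$ such that

* the mean of $F$ on every coset of $U$ is at least $\mu-3$, and
* the mean of $F$ on $U\setminus\{0\}$ is at most $48kM^2$.

Put $\lambda=M^{-2}$. For a subspace $U$ of dimension $i$, define
$$Y_U(u)=\mu-\mathbb E_{u+U}L,\qquad Z(U)=\mathbb E_u\exp\bigl(2^i\lambda Y_U(u)\bigr).$$
Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $Z(\{0\})\le1+\lambda$.

Suppose $U$ has dimension $i<t$. For $v\in V$, the number $2Y_{U+\mathbb F_qv}(u)$ is the average of $Y_U(u+cv)+Y_U(u+c'v)$ over pairs $c\ne c'$ in $\mathbb F_q$. For uniform $u$ and $v$, the two arguments are independent and uniform. By convexity,
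$$\mathbb E_v\,\mathbb E_u\exp\bigl(2^{i+1}\lambda Y_{U+\mathbb F_qv}(u)\bigr)\le Z(U)^2 .$$

By Markov's inequality, the inner mean is at most $(1+\lambda)Z(U)^2$ for a proportion at least $\lambda/2$ of the vectors $v$. A proportion at most $\lambda/8$ of all vectors have $\mathbb E_{v+U}F>48kM^2$, and a proportion at most $\lambda/8$ lie in $U$. So we can choose $v\notin U$ with
$$Z(U+\mathbb F_qv)\le(1+\lambda)Z(U)^2,\qquad\mathbb E_{v+U}F\le48kM^2 .$$
Adjoin $v$ to $U$, and repeat until $\dim U=t$.

The second property holds because $F(cu)=F(u)$ for $c\ne0$. For the first, note that $(1+\lambda)Z(U)$ is at most squared at each step. So at the end $Z(U)\le\exp(2^{t+1}\lambda)$. As $2^t\lambda\ge2^{\varepsilon k}$,
$$\max Y_U\le2+\frac{k\ln q}{2^t\lambda}\le3 .$$
The first property follows, since $F\ge L$.

**The residual code.** Let $n_U$ be the number of coordinates that do not vanish on $U$. The other coordinates define a weight $\operatorname{wt}'$ on $V/U$. Let $d'$ be its minimum over the nonzero cosets. The Griesmer bound, which is trivial if $d'=0$, gives
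$$n\ge n_U+g(k-t,d').$$

The mean of $F$ on $u+U$ is
$$q(\operatorname{wt}'(u)-d)+(q-1)n_U+sq^{k-t}\,\mathbf 1[u\in U].$$
So the least mean on a nonzero coset is $\mu_1=q(d'-d)+(q-1)n_U$. We have $\mu_1\ge\mu-3$ by construction, and $0\le\mu_1\le2\,\mathbb EF\le12k$.

The mean on $U$ itself is $\mu_1-qd'+sq^{k-t}$. It also equals $q^{-t}F(0)+x$ for some $0\le x\le48kM^2$, where $F(0)=sq^k-qd$. Comparing the two gives $q(d'-d/q^t)=\mu_1-x$. Hence $d^*=q^td'$ satisfies
$$|d^*-d|\le48kM^2q^t\le q^b,\qquad b:=\lceil8\varepsilon k\rceil .$$
Since $g(k,d^*)=\frac q{q-1}(d^*-d')+g(k-t,d')$, we obtain
$$n\ge g(k,d^*)-\frac q{q-1}(d^*-d)+\frac{\mu_1}{q-1}.\tag{8}$$

**Comparing $d^*$ with $d$.** Write $z=z(k,d)$. We have
$$g(k,d^*)-g(k,d)-\frac q{q-1}(d^*-d)=\sum_{i<k}\Bigl(\Bigl\lceil\frac{d^*}{q^i}\Bigr\rceil-\Bigl\lceil\frac d{q^i}\Bigr\rceil-\frac{d^*-d}{q^i}\Bigr)-\sum_{i\ge k}\frac{d^*-d}{q^i}.$$
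Every term of the first sum is at least $-1$. We use this for $i\le b+z$.

If $b+z<i<k$, the digits of $d-1$ in positions $b,\dots,i-1$ are not all zero, so $(d-1)\bmod q^i\ge q^b$. Since $d^*\ge d-q^b$, this gives $\lceil d^*/q^i\rceil\ge\lceil d/q^i\rceil$. These terms and the last sum together contribute at least $-\sum_{i>b}q^{b-i}\ge-1$.

The whole expression is thus at least $-(b+z+2)$. By (7) and (8),
$$n\ge g(k,d)+\frac{\mu-3}{q-1}-b-z-2\ge g(k,d)+\gamma_q\,r(C)-z-O(\varepsilon k).\qquad∎$$

## 7. Proof of Theorem 2

**Densities.** Genericity of $d$ depends only on $d\bmod q^{k-1}$. By a union bound, it fails for a proportion at most $kq^{-\lfloor\sqrt k\rfloor}$ of the residues.

For $n\ge3kq^k$, the number $d_0=d_{\rm lin}(n,k)$ is at least $kq^k+k$, and it is determined by
$$g(k,d_0)\le n<g(k,d_0+1).$$
We have $g(k,d+q^{k-1})=g(k,d)+\frac{q^k-1}{q-1}$ and $1\le g(k,d+1)-g(k,d)\le k$. So genericity of $n$ has period $\frac{q^k-1}{q-1}$, and each residue of $d_0$ occurs at most $k$ times per period. It therefore fails with density at most $k^2q^{-\lfloor\sqrt k\rfloor}$.

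**Part (a).** Let $d_0$ be generic and let $|d-d_0|\le2k$. In passing from $d_0-1$ to $d-1$, any carry or borrow stops within the lowest $O(\sqrt k)$ digits. Hence
$$z(k,d)=O(\sqrt k),\qquad g(k,d)=g(k,d_0)+\frac q{q-1}(d-d_0)+O(\sqrt k).\tag{9}$$

We claim that for $|d-d_0|\le k/2$ and $d\ge kq^k$,
$$n_{\rm LCD}(k,d)=g(k,d)+\gamma_qk+o(k).\tag{10}$$
The lower bound follows from Theorem 1 and (9). For $q=2,3$, the upper bound is Theorem 3.

For $q=4$, let $d_1$ be the least multiple of 16 with $d_1\ge d+k$. The Solomon–Stiffler code for $d_1$ is self-orthogonal. The second construction of Lemma 4 turns it into an LCD code of distance at least $d$. By (9), its length is
$$g(k,d_1)-k=g(k,d)+k/3+O(\sqrt k).$$
This proves (10). Taking $d=d_0$ gives (a).

**Part (b).** Let $d_0=d_{\rm lin}(n,k)$. By (9), $n=g(k,d_0)+O(\sqrt k)$. So (9) and (10) give, for $|d-d_0|\le k/2$,
$$n_{\rm LCD}(k,d)-n=\gamma_qk-\frac q{q-1}(d_0-d)+o(k).$$
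Appending zero coordinates preserves the LCD property, so $d_{\rm LCD}(n,k)$ is the largest $d$ for which the left side is at most 0. The left side is nondecreasing in $d$, and $\frac{q-1}q\gamma_q<\frac12$. Therefore
$$d_0-d_{\rm LCD}(n,k)=\Bigl(\frac{q-1}q\,\gamma_q+o(1)\Bigr)k ,$$
which gives the stated constants.

Finally, Theorem 1 applied to any $[n,k,d_0]$ code gives $r(C)=o(k)$. ∎
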